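\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{lemma}[mydef]{Lemma}
\newtheorem{theo}[mydef]{Theorem}
\newtheorem{propo}[mydef]{Proposition}
\newtheorem{defin}[mydef]{Definition}
\newtheorem{remark}[mydef]{Remark}
\newtheorem{fact}[mydef]{Fact}

\newcommand{\ck}{\mathcal{K}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Sat}{\operatorname{Sat}}
\newcommand{\nf}{\downarrow}

\title{Stable independence in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming a proper class of strongly compact cardinals, we show that stability alone produces independence in every finite dimension. An accessible category with monomorphisms, amalgamation and chain bounds fails to have the order property if and only if its sufficiently saturated objects carry an $n$-dimensional stable independence notion for every $n$. The independent cubes are canonical and symmetric, and they satisfy Shelah's $n$-existence and $n$-uniqueness properties. No pushouts, directed colimits, superstability or categoricity are required.
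\end{abstract}

\subjclass{Primary: 03C45. Secondary: 03C48, 03C55, 18C35.}
\keywords{Stable independence, accessible categories, excellence, higher amalgamation, order property}

\maketitle

\section{Introduction}

The subject of this paper is the passage from independent squares to independent cubes. A stable independence notion on a category $\ck$, in the sense of \cite{LRV19}, is a class of commutative squares that behaves like nonforking amalgamation in a stable theory. One of the axioms says that the category $\ck_\downarrow$ of arrows and independent squares is accessible. One may therefore ask whether $\ck_\downarrow$ has a stable independence notion of its own, and so on upward. The question is raised in \cite{Vas19} and by Lieberman, Rosick\'y and Vasey in \cite[\S 4]{LRV20}. Behind it stands Shelah's notion of excellence \cite{She83}: the existence and uniqueness of independent amalgams of every finite dimension, on which much of nonelementary classification theory rests.

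For models of a stable first-order theory such amalgams are always available \cite[XII.2]{She90}, although uniqueness can fail over algebraically closed sets \cite{Hru12}. In abstract settings they have been obtained from assumptions well beyond stability. Shelah and Vasey \cite{SV24} derive excellence for abstract elementary classes from categoricity, using strongly compact cardinals or weak GCH, and pass through superstability on the way. The recent ZFC proof of eventual categoricity \cite{OAI26} also builds its finite systems from categoricity. The main theorem of \cite[\S 4]{LRV20} has no such hypothesis, but it concerns a cofibrantly generated class of morphisms in a locally presentable category, where pushouts supply the cubes. As far as we know, nothing was available for strictly stable accessible categories in general, even in dimension three and with large cardinals.

We show that, granted large cardinals, no further assumption is needed. Let $\ck$ be accessible, with all morphisms monomorphisms, amalgamation and chain bounds. If $\ck$ has a stable independence notion, or merely lacks the order property, then for all sufficiently large regular $\lambda$ its $\lambda$-saturated objects have an $n$-dimensional stable independence notion for every $n$ (Theorem~\ref{thmtower}). We also prove more than the definition in \cite{LRV20} asks for. That definition amalgamates over two faces of a cube, while Shelah's properties prescribe the entire boundary. We show that every independent boundary has an independent completion, unique up to amalgamation (Theorem~\ref{thmmain}). For saturated objects, then, the order property is the only obstruction to higher amalgamation. The case $n=2$ is due to \cite[\S 10]{LRV19}, which builds on the coheir arguments of \cite{MS90} and \cite{BG17}.

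The proof has three parts. First, $\ck_\downarrow$ inherits the failure of the order property (Proposition~\ref{proparrows}). The idea comes from Poizat's beautiful pairs \cite{Poi83}, and their extensions in \cite{BP88} and \cite{BY04}: the type of a tuple in a pair is read off from a Morley sequence in the smaller model. This yields independence only over saturated objects of $\ck_\downarrow$, and a cube with saturated vertices is usually far from saturated as a cube. The second part closes this gap. We saturate a cube one direction at a time, always keeping the lower face fixed, and observe that such extensions amalgamate canonically with everything. To use all directions we must prove, in the same induction, that independent cubes are invariant under permutations of the directions. The third part obtains uniqueness over the whole boundary by shrinking one face.

Two limitations should be stated at the outset. We assume a proper class of strongly compact cardinals, and do not know whether this is necessary. Also, the term \emph{excellent} in \cite{LRV20} includes the existence of all directed colimits, which we do not obtain; see Remark~\ref{remfinal}.

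The reader is expected to know the basic theory of accessible categories (\cite{AR94}, \cite{MP89}). What we use about independence is recalled in Fact~\ref{factindep}.

\section{Stable independence from invariant types}\label{secinv}

In this section we reduce the construction of a stable independence notion to the construction of invariant types. Throughout the paper we assume that there is a proper class of strongly compact cardinals. The letters $\ck$ and $\cl$ denote accessible categories in which all morphisms are monomorphisms. A cardinal is \emph{large} if it is inaccessible and exceeds a bound depending only on the categories, functors and cardinals already fixed.

A morphism into $A$ is called a \emph{piece} of $A$. We often name a piece by its domain, and say that it is \emph{contained} in another if it factors through it. If $\cl$ is $\mu$-accessible, the \emph{size} of an object is the number of morphisms into it from a representative set of $\mu$-presentable objects. For large $\theta$, an object is $\theta$-presentable just when its size is less than $\theta$, and we then call it \emph{$\theta$-small}. Every object is the $\theta$-directed colimit of its $\theta$-small pieces. Given $\nu<\theta$, any $\nu$ pieces of size at most $\nu$ lie in a single piece whose size has a bound below $\theta$ depending only on $\nu$. Up to isomorphism, there are fewer than $\theta$ objects of size at most $\nu$ and morphisms between them. Finally, a given accessible functor preserves $\theta$-directed colimits and $\theta$-small objects for large $\theta$. See \cite[Ch.~2]{AR94}.

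\begin{defin}\label{defbasic}
Let $\cl$ have the amalgamation property.
\begin{enumerate}
\item Families $\bar a=(a_i:A_i\to D)_i$ and $\bar a'=(a_i':A_i\to D')_i$ have the same \emph{type}, written $\bar a\equiv\bar a'$, if there are $h:D\to E$ and $h':D'\to E$ with $ha_i=h'a_i'$ for all $i$.
\item An object $S$ is \emph{$\lambda$-saturated} if it is injective with respect to all morphisms between $\lambda$-presentable objects. These objects form a full subcategory $\Sat_\lambda(\cl)$. We call $\cl$ \emph{admissible} if, for every regular $\lambda$, every object maps to a $\lambda$-saturated one.
\item $\cl$ has the \emph{order property} if there is an object $B$ such that, for every cardinal $\theta$, some family $(b_i:B\to D)_{i<\theta}$ satisfies $(b_i,b_j)\not\equiv(b_j,b_i)$ for all $i<j$.
\item A replete full subcategory is \emph{cofinal} if it is accessible and accessibly embedded, and every object of $\cl$ maps into it.
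\end{enumerate}
\end{defin}

If $\cl$ has amalgamation and \emph{chain bounds} (every chain has a cocone), the usual transfinite construction shows that it is admissible. By the Erd\H{o}s--Rado theorem, (3) agrees with the order property of \cite[\S 9]{LRV19}. We will use two consequences of the definitions.
\begin{itemize}
\item[(S)] Let $\theta$ be large, $S$ be $\theta$-saturated, and $\bar a$ be a finite family in a $\theta$-small object $D$. If $\bar a'$ is a family in $S$ with $\bar a\equiv\bar a'$, then some morphism $D\to S$ carries $\bar a$ to $\bar a'$.
\item[(O)] Suppose $\cl$ does not have the order property, and fix a family of objects. Then there is $\theta$ such that, among any $\theta$ families $\bar x_i$ with these domains and a common codomain, there are $i<j$ with $(\bar x_i,\bar x_j)\equiv(\bar x_j,\bar x_i)$.
\end{itemize}
For (S), amalgamate $D$ with a small piece containing $\bar a'$. For (O), put each $\bar x_i$ in a piece of bounded size, and pass to many $i$ for which the resulting diagrams are isomorphic.

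The next fact is the standard use of strong compactness, cf.\ \cite{Bon14} and \cite[5.5]{BGLRV}.

\begin{fact}\label{factcompact}
Let $\cl$ be admissible and $\kappa$ a large strongly compact cardinal.
\begin{enumerate}
\item (Shortness) Two finite families have the same type if all their restrictions to $\kappa$-small pieces do.
\item Suppose that for all $\kappa$-small pieces $b$ of $B$ and $c$ of $C$ we are given a type of pairs with domains $b$ and $c$, compatibly with restriction. Then some pair $B\to D\leftarrow C$ realizes all these types.
\end{enumerate}
\end{fact}
\begin{proof}
Regard $\cl$ as the category of models and homomorphisms of an $L_{\kappa,\kappa}$-theory \cite[5.35]{AR94}. For (1), apply compactness to this theory, the positive diagrams of the two codomains, and the equations identifying the two families. For (2), use the positive diagrams of $B$, of $C$, and of a $\kappa$-small realization of each given type, with the evident equations. Fewer than $\kappa$ of these sentences involve only pieces contained in a single pair $(b,c)$. By (S) they hold in a $\kappa$-saturated extension of a realization of the type given for $(b,c)$.
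\end{proof}

We recall the definition from \cite{LRV19}. A \emph{stable independence notion} is a class of commutative squares with the following properties. Every span $B\leftarrow A\to C$ has exactly one type of amalgam $B\to D\leftarrow C$ such that the squares realizing it are the members of the class (existence and uniqueness). The class is closed under transposition (symmetry) and pasting (transitivity). Finally, the category $\cl_\downarrow$, whose objects are the morphisms of $\cl$ and whose morphisms are the squares in the class, is accessible. We call these squares \emph{independent} and write $B\nf_AC$.

\begin{fact}[{\cite[3.12, 3.20, 3.21, 3.23, 3.26]{LRV19}}]\label{factindep}
A stable independence notion has the following properties, of which (1)--(3) do not depend on accessibility.
\begin{enumerate}
\item A square with an invertible side is independent.
\item (Monotonicity) If $B\nf_AC$ and $A\to C$ factors through $C'$, then $B\nf_AC'$. Hence if a composite $vf$ in $\cl^2$ is independent, so is $f$.
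\item (Base monotonicity) If $B\nf_AC$ in $D$ and $A\to C$ factors through $A'$, then some extension of $D$ has a piece $B'$ containing $B$ and $A'$ with $B'\nf_{A'}C$.
\item For large $\theta$, $\cl_\downarrow$ is closed under $\theta$-directed colimits in $\cl^2$.
\end{enumerate}
\end{fact}

Thus, for large $\theta$, an arrow is $\theta$-small in $\cl_\downarrow$ just when its codomain is $\theta$-small. We also have \emph{local character}: given $A\to B$, every $\theta$-small piece of $B$ is contained in a $\theta$-small $b$ with $b\nf_aA$ for some $a$.

\begin{lemma}\label{lemcofinal}
Let $\cl$ be admissible. Then $\Sat_\lambda(\cl)$ is cofinal for every regular $\lambda$. If $\cl'$ is any cofinal subcategory, then:
\begin{enumerate}
\item For large $\theta$, the $\theta$-saturated objects of $\cl$ belong to $\cl'$ and are $\theta$-saturated there. In particular, $\cl'$ is admissible.
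\item $\cl'$ has the order property if and only if $\cl$ does.
\item A stable independence notion on $\cl$ restricts to one on $\cl'$, and $\cl'_\downarrow$ is cofinal in $\cl_\downarrow$.
\end{enumerate}
\end{lemma}
\begin{proof}
In a presheaf category containing $\cl$, the class $\Sat_\lambda(\cl)$ is the intersection of $\cl$ with a small-injectivity class, so \cite[2.37, 4.7]{AR94} apply.

For large $\theta$, smallness means the same in $\cl$ and $\cl'$, and every $\theta$-small object maps to a $\theta$-small object of $\cl'$. A $\theta$-saturated object is therefore a $\theta$-directed colimit of pieces from $\cl'$, which gives (1). Types in $\cl'$ agree with types in $\cl$, and (2) follows as (O) did.

In (3), existence and uniqueness follow from cofinality. The category $\cl'_\downarrow$ is the inverse image of $\cl'\times\cl'$ under an accessible functor, so it is accessible and accessibly embedded \cite[5.1.6]{MP89}. To map an arrow into it, extend the domain, amalgamate independently, and extend the codomain.
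\end{proof}

We now adapt the invariant types of first-order model theory. For the rest of this section, $\cl$ is admissible.

\begin{defin}\label{definv}
An \emph{invariant type} $p$ of $X$ over $A$ assigns to each $g:A\to C$ a type $p(g)$ of pairs $X\to D\leftarrow C$, so that $p(hg)$ restricts to $p(g)$ along every $h:C\to C'$. We call the $p(g)$ its \emph{values}.

It is an invariant type \emph{on} $f:A\to B$ if $X=B$ and $p(\id_A)$ is the type of $(\id_B,f)$. In this case $p(g)$ is the type of an amalgam of $f$ and $g$.

A piece $b$ of $B$ is \emph{based} on a piece $a$ of $A$ if, for all $g:A\to C$ and $z:Z\to C$, the type that $p(g)$ gives to $(b,z)$ depends only on the type of $(ga,z)$. We say that $p$ is \emph{$\theta$-based} if, for every inaccessible $\lambda\geq\theta$, each $\lambda$-small piece of $B$ is based on a $\lambda$-small piece of $A$.
\end{defin}

\begin{lemma}\label{lemcompose}
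If $f:A\to B$ and $f':B\to B'$ have $\theta$-based invariant types, so does $f'f$. If $f'f$ has one, so does $f$. The same holds without ``$\theta$-based''.
\end{lemma}
\begin{proof}
Let $p$ and $p'$ be invariant types on $f$ and $f'$. Given $g:A\to C$, realize $p(g)$ by $B\to D\leftarrow C$, realize $p'(B\to D)$ by $B'\to D'\leftarrow D$, and take the type of $B'\to D'\leftarrow C$. Any two choices of $D$ can be amalgamated over $B$ and $C$, so the compatibility of $p'$ with restriction shows that this type is well defined. It is clearly compatible with restriction. If $b'$ is based on $b$ and $b$ is based on $a$, then $b'$ is based on $a$. For the second assertion, restrict along $f'$.
\end{proof}

The following is the familiar argument that invariant types commute in a stable theory; compare the canonicity theorem of \cite{BGKV}.

\begin{lemma}\label{lemcommute}
Suppose $\cl$ does not have the order property. Let $f:A\to B$, $g:A\to C$ and $x:X\to B$. Let $p$ be an invariant type of $X$ over $A$ such that $p(\id_A)$ is the type of $(x,f)$, and let $q$ be an invariant type on $g$. Then $p(g)$ is the restriction of $q(f)$ along $x$, with the two coordinates exchanged.
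\end{lemma}
\begin{proof}
Take a large $\theta$ for which $B$ and $C$ are $\theta$-small, and $A\to S$ with $S$ $\theta$-saturated. We choose $b_i:B\to S$ and $c_i:C\to S$ over $A$, for $i<\theta$. Let $M$ be a $\theta$-small piece containing $A$ and all earlier choices. Realize $p(A\to M)$ by $x_i:X\to S$, and use (S) to find $b_i$ with $b_ix=x_i$. Then let $c_i$ realize $q(A\to M')$, where $M'$ is a $\theta$-small piece containing $M$ and $b_i$.

For $i<j$, the pair $(x_j,c_i)$ realizes $p(g)$, and $(x_i,c_j)$ realizes the restriction of $q(f)$. By (O), these types agree.
\end{proof}

\begin{lemma}\label{lemcanon}
Suppose $\cl$ has a stable independence notion. Then $\cl$ does not have the order property, and every value of an invariant type on a morphism is independent. In particular, the stable independence notion is unique.
\end{lemma}
\begin{proof}
Given $B$, choose large $\lambda<\theta$ with $B$ $\lambda$-small, and consider $(b_i:B\to D)_{i<\theta}$. Build an increasing chain of $\theta$-small pieces $D_i$ of $D$, continuous at cofinality $\lambda$, together with $\lambda$-small $d_i$ containing $b_i$, such that $d_i\nf_{a_i}D_i$ and $d_i$ is contained in $D_{i+1}$. By Fodor's lemma, stationarily many $a_i$ are contained in a single $D_{i_0}$. Hence there are $i<j$ for which the diagrams $D_{i_0}\leftarrow a_i\to d_i\leftarrow B$ and $D_{i_0}\leftarrow a_j\to d_j\leftarrow B$ are isomorphic over $D_{i_0}$ and $B$. Now $d_i$ and $d_j$ are independent copies of one object over a common base. Symmetry and uniqueness give $(b_i,b_j)\equiv(b_j,b_i)$.

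By monotonicity, the independent amalgams define an invariant type on every morphism. The rest follows from Lemma~\ref{lemcommute}.
\end{proof}

\begin{propo}\label{propcriterion}
Suppose $\cl$ does not have the order property and that, for some $\theta$, every morphism has a $\theta$-based invariant type. Then the values of these types form a stable independence notion.
\end{propo}
\begin{proof}
By Lemma~\ref{lemcommute}, each morphism has exactly one invariant type, and the resulting class of squares is symmetric. Existence and uniqueness are immediate, and the proof of Lemma~\ref{lemcompose} gives transitivity. To prove accessibility, fix a large strongly compact $\kappa$ and a large $\lambda>\kappa+\theta$.

Let $A\to B$ be the colimit in $\cl^2$ of a $\lambda$-directed diagram $(A_i\to B_i)_i$ in $\cl_\downarrow$. Every $\kappa$-small piece of $A$ lies in some $A_j$ with $j\geq i$, so $B_i\nf_{A_i}A$ by shortness. Suppose we also have a cocone in $\cl_\downarrow$ with vertex $C\to D$. Let $D'$ be an independent amalgam of $B$ and $C$ over $A$. By transitivity and uniqueness, $(B_i,C)$ has the same type in $D$ and $D'$. By shortness, so does $(B,C)$. Thus $\cl_\downarrow$ is closed under $\lambda$-directed colimits. By Fact~\ref{factindep}(2), arrows between $\lambda$-small objects are $\lambda$-presentable in $\cl_\downarrow$.

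It remains to show that any $\lambda$-small subarrow $a_0\to b_0$ of $f:A\to B$ is contained in an independent one. Let $p$ be the invariant type on $f$. Choose an increasing chain of $\lambda$-small subarrows $(a_i\to b_i)_{i<\kappa}$ with $b_i$ based on $a_{i+1}$, and let $a\to b$ be its colimit, which is $\lambda$-small. Given $a\to C$, amalgamate $A$ and $C$ over $a$ into some $C'$, and restrict $p(A\to C')$ to $(b,C)$. The restriction to each $(b_i,C)$ does not depend on $C'$. By shortness, neither does the whole type. We have defined an invariant type on $a\to b$, and its value at $a\to A$ is the square with vertices $a,b,A,B$. So that square is independent.
\end{proof}

Invariant types over saturated objects come from ultrafilters. Given $\kappa$, call an amalgam $B\to D\leftarrow C$ of $f:A\to B$ and $g:A\to C$ a \emph{$\kappa$-coheir} if, for all $\kappa$-small pieces $b$ of $B$ and $c$ of $C$, there is $\sigma:b\to A$ with $(b,c)\equiv(g\sigma,c)$.

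\begin{lemma}\label{lemcoheir}
Let $\kappa$ be a large strongly compact cardinal. Every $\kappa$-coheir is a value of an invariant type on $f$, all of whose values are $\kappa$-coheirs. In particular, $\kappa$-coheirs are independent if $\cl$ has a stable independence notion.
\end{lemma}
\begin{proof}
The pairs $u=(b_u,c_u)$ of $\kappa$-small pieces form a $\kappa$-directed set. Choose a witness $\sigma_u$ for each, and a $\kappa$-complete ultrafilter $\cu$ containing all cones. Let $g':A\to C'$, and let $b$ and $c'$ be $\kappa$-small pieces of $B$ and $C'$. There are fewer than $\kappa$ types of pairs with domains $b$ and $c'$, so the type of $(g'\sigma_u|_b,c')$ is constant on a set in $\cu$. By Fact~\ref{factcompact}, these types determine a unique type $p(g')$ of $(B,C')$. The assignment $p$ is compatible with restriction, and $p(g)$ is the type of the given amalgam.
\end{proof}

\begin{propo}\label{propsat}
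Suppose $\cl$ does not have the order property. Let $\kappa$ be a large strongly compact cardinal and $\theta>\kappa$ be large. Then every $f:A\to B$ with $A$ $\theta$-saturated has a $\theta$-based invariant type whose values are $\kappa$-coheirs.
\end{propo}
\begin{proof}
By saturation, $(\id_B,f)$ is a $\kappa$-coheir. So Lemma~\ref{lemcoheir} gives an invariant type $p$ on $f$, and likewise on every other morphism out of $A$.

Fix a $\kappa$-small piece $b$ of $B$. We claim that there is a $\theta$-small piece $a$ of $A$ such that, for every $\kappa$-small piece $c$ of $A$, some $\sigma_c:b\to a$ satisfies $(\sigma_c,c)\equiv(b,c)$. If not, we can choose $\kappa$-small pieces $c_i$ of $A$ and morphisms $\sigma_i:b\to A$, for $i<\theta$, such that
\[
(\sigma_j,c_i)\not\equiv(b,c_i)\quad(j<i),\qquad(\sigma_i,c_j)\equiv(b,c_j)\quad(j\leq i).
\]
Here the failure of the claim provides $c_i$, and saturation provides $\sigma_i$. After thinning out, the domain of $c_i$ and the type of $(b,c_i)$ are constant. This contradicts (O).

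Average the $\sigma_c$ as in Lemma~\ref{lemcoheir}. We get an invariant type of $b$ over $A$, extending the type of $(b,f)$, whose value on $(b,z)$ depends only on the type of $(a,z)$. By Lemma~\ref{lemcommute}, it is the restriction of $p$ to $b$. So $b$ is based on $a$.

Finally, if $\lambda\geq\theta$ is inaccessible, a $\lambda$-small piece of $B$ has fewer than $\lambda$ $\kappa$-small pieces. By shortness, it is based on any piece of $A$ containing bases for all of these.
\end{proof}

\section{Categories of independent squares}\label{secarrows}

In this section $\cl$ is admissible and has a stable independence notion. We show that $\cl_\downarrow$ meets the standing hypotheses of Section~\ref{secinv}, and we find a second source of invariant types. Objects of $\cl_\downarrow$ are written $A=(A_0\to A_1)$. By existence, every morphism $A_0\to E_0$ extends to a morphism $A\to(E_0\to E_1)$ of $\cl_\downarrow$.

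\begin{lemma}\label{lemarrowsat}
$\cl_\downarrow$ is admissible. Moreover, let $\theta\leq\theta'$ be large. If $A_0$ is $\theta$-saturated and $\theta'$-small, and $A_1$ is $\theta'$-saturated, then $A$ is $\theta$-saturated in $\cl_\downarrow$.
\end{lemma}
\begin{proof}
Given $A\to B$ and $A\to C$, amalgamate $B_0$ and $C_0$ over $A_0$ into $D_0$. Extend to $B\to(D_0\to B_1')$ and $C\to(D_0\to C_1')$. Both $B_1'$ and $C_1'$ are independent amalgams of $A_1$ and $D_0$ over $A_0$. By uniqueness they can be amalgamated over $A_1$ and $D_0$, which gives an amalgam in $\cl_\downarrow$.

For the second assertion, let $a\to A$ and $a\to b$ be morphisms with $a$ and $b$ $\theta$-small. Choose $b_0\to A_0$ over $a_0$, and extend it to $b\to(A_0\to E)$ with $E$ $\theta'$-small. By transitivity and uniqueness, $(a_1,A_0)$ has the same type in $E$ and in $A_1$. By (S), $E$ maps to $A_1$ over $a_1$ and $A_0$. This yields $b\to A$ over $a$.

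Every arrow maps to one of the kind just considered, so $\cl_\downarrow$ is admissible.
\end{proof}

\begin{propo}\label{proparrows}
$\cl_\downarrow$ does not have the order property.
\end{propo}
\begin{proof}
Fix $B$ in $\cl_\downarrow$, a large strongly compact $\kappa$, and a large $\rho>\kappa$. Let $\theta$ be given by (O) in $\cl$ for a family of $\rho$ copies of $B_1$. Consider $(b_i:B\to D)_{i<\theta}$. We also write $b_i$ for the component $B_1\to D_1$.

Take $D_0\to S$ with $S$ sufficiently saturated. Choose an increasing chain $(M_t)_{t<\rho}$ of pieces of $S$ containing $D_0$, and morphisms $\sigma_t:D_1\to M_{t+1}$ over $D_0$ with $\sigma_tD_1\nf_{D_0}M_t$. This sequence converges, in the following sense.

\medskip\noindent{\bf Claim.} Let $h:S\to F$, and let $e:D\to(F\to F_1)$ be a morphism of $\cl_\downarrow$ with $e_0=h|_{D_0}$. For every $\kappa$-small piece $c$ of $F$, we have $(e_1,c)\equiv(h\sigma_t,c)$ for all sufficiently large $t<\rho$.

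\medskip Indeed, let $M$ be the colimit of the $M_t$, viewed as a piece of $F$. By local character, $c$ is contained in some $c'$ with $c'\nf_aM$ and $a$ $\rho$-small. For all sufficiently large $t$, $a$ is contained in $M_t$. For such $t$, base monotonicity gives a piece $C$ of an extension $F^\ast$ of $F$, containing $c$ and $M_t$, with $C\nf_{M_t}M$. By monotonicity, symmetry and transitivity, $h\sigma_tD_1\nf_{D_0}C$. So both pairs in the Claim have the type obtained by restricting an independent amalgam of $D_1$ and $F^\ast$ over $D_0$. This proves the Claim.

Apply (O) to the families $(\sigma_tb_i)_{t<\rho}$. We obtain $i<j$ and $h,h':S\to F$ such that, for all $t$,
\[
h\sigma_tb_i=h'\sigma_tb_j,\qquad h\sigma_tb_j=h'\sigma_tb_i.
\]
Extend $h|_{D_0}$ and $h'|_{D_0}$ to $e:D\to(F\to F_1)$ and $e':D\to(F\to F_1')$. By the Claim,
\[
(e_1b_i,e_1b_j,c)\equiv(e_1'b_j,e_1'b_i,c)
\]
for every $\kappa$-small piece $c$ of $F$. By shortness, the same holds with $F$ in place of $c$. Let $F_1''$ be an amalgam witnessing this. Then $F\to F_1''$ witnesses $(b_i,b_j)\equiv(b_j,b_i)$ in $\cl_\downarrow$. The components on $B_0$ agree because $F\to F_1''$ is a monomorphism.
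\end{proof}

The next lemma requires no saturation at all, and this is what will let us work over cubes that are not saturated.

\begin{lemma}\label{lemupper}
Let $\theta$ be large, and let $f:A\to B$ be a morphism of $\cl_\downarrow$ with $f_0$ an identity. Then $f$ has a $\theta$-based invariant type. Its value at $A\to C$ is realized by $D=(C_0\to D_1)$, for any independent amalgam $D_1$ of $B_1$ and $C_1$ over $A_1$.
\end{lemma}
\begin{proof}
The square $C\to D$ has an identity side, and $B\to D$ is independent by transitivity. So $D$ is an amalgam in $\cl_\downarrow$. By uniqueness, its type does not depend on $D_1$. Given $C\to C'$, let $D_1'$ be an independent amalgam of $D_1$ and $C_1'$ over $C_1$. By transitivity, $D'=(C_0'\to D_1')$ realizes the value at $A\to C'$, and $D\to D'$ is a morphism of $\cl_\downarrow$. Thus we have an invariant type on $f$.

Let $b$ be a $\lambda$-small piece of $B$, where $\lambda\geq\theta$ is inaccessible. Choose a $\lambda$-small $b_1'$ containing $b_1$ with $b_1'\nf_{a_1'}A_1$. Then choose a $\lambda$-small piece $a$ of $A$ such that $a_0$ contains $b_0$ and $a_1$ contains $a_1'$. Enlarging $B_1$ is harmless, so by base monotonicity we may assume there is $b_1''$ containing $b_1'$ and $a_1$ with $b_1''\nf_{a_1}A_1$. Then $b''=(a_0\to b_1'')$ is a piece of $B$ containing $b$.

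For $D$ as above, transitivity gives $b_1''\nf_{a_1}C_1$. So $(b'',C)$ realizes the invariant type just constructed for the morphism $a\to b''$. For $z:Z\to C$, the type of $(b'',z)$ therefore depends only on the type of $(a,z)$.
\end{proof}

\section{Higher-dimensional independence}\label{sechdim}

An \emph{$n$-cube} is a diagram indexed by the subsets of $\{1,\dots,n\}$. Its \emph{lower} and \emph{upper face} in direction $i$ are its restrictions to the sets omitting and containing $i$, respectively. We regard a morphism of $n$-cubes as an $(n+1)$-cube, the new direction being the last.

\begin{defin}\label{deftower}
A \emph{tower of height $k\leq\omega$} over an admissible category $\cl_0$ is a sequence of categories $\cl_j$ such that, for each $j<k$, $\cl_j$ has a stable independence notion and $\cl_{j+1}=(\cl_j)_\downarrow$.

The objects of $\cl_j$ form a class $\Gamma_j$ of $j$-cubes in $\cl_0$, and its morphisms form a class $\Gamma_{j+1}$. We call these cubes \emph{independent}. The class $\Gamma_n$ is \emph{symmetric} if it is invariant under all permutations of the $n$ directions. The tower is symmetric if all its classes $\Gamma_n$ are.
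\end{defin}

A tower of height $n-1$ is exactly an $n$-dimensional stable independence notion in the sense of \cite[\S 4]{LRV20}. All the $\cl_j$ are admissible, by Lemma~\ref{lemarrowsat}, and the tower is determined by $\cl_0$, by Lemma~\ref{lemcanon}. By Lemma~\ref{lemcofinal}, a tower \emph{restricts} to any cofinal subcategory $\cl_0'$: the cubes with vertices in $\cl_0'$ form a tower $(\cl_j')_j$, with $\cl_j'$ cofinal in $\cl_j$. For large $\theta$, both $\theta$-directed colimits and $\theta$-smallness in $\cl_j$ are determined vertexwise.

Call a morphism of $\cl_j$ an \emph{$i$-extension}, where $1\leq i\leq j$, if it is the identity on the lower face in direction $i$. Suppose that $\Gamma_j$ and $\Gamma_{j+1}$ are symmetric. Then permuting directions gives automorphisms of $\cl_j$, and taking a face gives an accessible functor $\cl_j\to\cl_{j-1}$. Moving direction $i$ to the last place, we can restate Lemma~\ref{lemupper} as follows.

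\begin{lemma}\label{lemext}
Suppose $\Gamma_j$ and $\Gamma_{j+1}$ are symmetric, and $\theta$ is large. Every $i$-extension $A\to B$ in $\cl_j$ has a $\theta$-based invariant type. Each value is realized by a square in which $C\to D$ is also an $i$-extension and whose upper face in direction $i$ is independent in $\cl_{j-1}$. Conversely, every commutative square of this form in $\cl_j$ realizes a value. In particular, such squares are independent if $\cl_j$ has a stable independence notion.\qed
\end{lemma}

\begin{lemma}\label{lemreach}
Consider a tower of finite height $k$ with $\Gamma_j$ symmetric for $j\leq k$, and let $\theta$ be large. If the least vertex of $A\in\cl_k$ is $\theta$-saturated, then there is $A\to A^+$ with $A^+$ $\theta$-saturated in $\cl_k$, which is a finite composite of $i$-extensions for various $i$.
\end{lemma}
\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Write $A=(A_0\to A_1)$, and take such a morphism $A_0\to A_0^+$ in $\cl_{k-1}$. By Lemma~\ref{lemext}, an $i$-extension of $A_0$ can be completed to an independent square with $A_0\to A_1$ whose opposite side is again an $i$-extension. This square is an $i$-extension of $A$. Repeating, we reach an object $A_0^+\to A_1'$. Now map $A_1'$ to a $\theta'$-saturated object of $\cl_{k-1}$, where $\theta'\geq\theta$ is large and $A_0^+$ is $\theta'$-small. This is a $k$-extension, and Lemma~\ref{lemarrowsat} applies to its codomain.
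\end{proof}

The inductive step has two halves. The first adds a dimension, and the second restores symmetry.

\begin{propo}\label{propstep}
Suppose $\cl_0$ does not have the order property and carries a symmetric tower of finite height $k$. After restriction to a cofinal subcategory of $\cl_0$, the tower extends to height $k+1$, and every face of a cube in $\Gamma_{k+2}$ is in $\Gamma_{k+1}$.
\end{propo}
\begin{proof}
The category $\cl_k$ does not have the order property, by hypothesis or by Proposition~\ref{proparrows}. Fix a large strongly compact $\kappa$ and a large $\theta>\kappa$. Call a morphism of $\cl_k$ \emph{good} if it has a $\theta$-based invariant type whose values are sent to independent squares by each face functor $F:\cl_k\to\cl_{k-1}$. (For $k=0$ the last condition is empty.) By the proof of Lemma~\ref{lemcompose}, together with transitivity and monotonicity in $\cl_{k-1}$, good morphisms are closed under composition, and $f$ is good whenever some $vf$ is.

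\medskip\noindent{\bf(i)} \emph{Morphisms out of $\theta$-saturated objects are good.} Use Proposition~\ref{propsat}. A face functor $F$ preserves equality of types, and each $\kappa$-small piece of $FB$ is contained in $Fb$ for some $\kappa$-small piece $b$ of $B$. So $F$ preserves $\kappa$-coheirs. These are independent in $\cl_{k-1}$ by Lemma~\ref{lemcoheir}.

\medskip\noindent{\bf(ii)} \emph{Every $i$-extension is good.} Consider a square as in Lemma~\ref{lemext}. Its upper face in direction $i$ is independent, and its lower face in direction $i$ has an identity side. A face in any other direction is a square in $\cl_{k-1}$ with two opposite $i$-extensions. The upper face of that square in direction $i$ is a face of a cube in $\Gamma_{k+1}$, hence lies in $\Gamma_k$. So the square is independent, by Lemma~\ref{lemext} for $\cl_{k-1}$.

\medskip Restrict the tower to $\cl_0'=\Sat_\theta(\cl_0)$, and let $f:A\to B$ be a morphism of $\cl_k'$. Take $u:A\to A^+$ from Lemma~\ref{lemreach}, and an amalgam $gu=vf$ in $\cl_k$. By (i) and (ii), $gu$ is good, hence so is $f$. Its invariant type restricts to the cofinal subcategory $\cl_k'$, where it is $\theta'$-based for a large $\theta'$ independent of $f$. By Proposition~\ref{propcriterion}, $\cl_k'$ has a stable independence notion. Faces of its independent squares in directions $1,\dots,k$ are independent by goodness. Faces in the last two directions are morphisms of $\cl_k'$.
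\end{proof}

\begin{propo}\label{propsym}
Consider a tower of height $n-1$, where $n\geq2$. Suppose that $\Gamma_j$ is symmetric for $j<n$, and that every face of a cube in $\Gamma_n$ is in $\Gamma_{n-1}$. After restriction to a cofinal subcategory of $\cl_0$, the class $\Gamma_n$ is symmetric.
\end{propo}
\begin{proof}
The members of $\Gamma_n$ are the independent squares of $\cl_{n-2}$. Symmetry of independence lets us exchange directions $n-1$ and $n$. Permutations of the first $n-2$ directions are automorphisms of $\cl_{n-2}$, so they preserve $\Gamma_n$ by Lemma~\ref{lemcanon}. It remains to exchange directions $n-2$ and $n-1$, when $n\geq3$.

By hypothesis, the lower and upper faces in direction $n-2$ define accessible functors $F_0,F_1:\cl_{n-1}\to\cl_{n-2}$, with a natural transformation $F_0\to F_1$. For a morphism $f$ of $\cl_{n-1}$, the naturality square $N(f)$ is the cube $f$ with the two directions exchanged. We must show that $N(f)$ is independent. Fix a large strongly compact $\kappa$ and a large $\theta>\kappa$.

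\medskip\noindent{\bf(i)} \emph{$N(u)$ is independent if $u$ is an $i$-extension.} If $i=n-2$, then $F_0u$ is an identity. Otherwise $F_0u$ and $F_1u$ are $i$-extensions, up to renumbering. The upper face of $N(u)$ in direction $i$ is a face of $u$, so it lies in $\Gamma_{n-1}$. Apply Lemma~\ref{lemext} to $\cl_{n-2}$.

\medskip\noindent{\bf(ii)} \emph{$N(g)$ is independent if $g:S\to T$ and $S$ is $\theta$-saturated in $\cl_{n-1}$.} Let $y$ and $c$ be $\kappa$-small pieces of $F_0T$ and $F_1S$. Choose $\theta$-small pieces $s$ of $S$ and $t$ of $T$ such that $t$ contains $s$, $F_1s$ contains $c$, and $F_0t$ contains $y$. By saturation there is $r:t\to S$ over $s$. Let $\sigma:y\to F_0S$ be the restriction of $F_0r$. The pair $(y,c)$ in $F_1T$ and the pair $(\sigma,c)$ in $F_1S$ are images of the same pair in $F_1t$, so they have the same type. Thus $N(g)$ is a $\kappa$-coheir, and it is independent by Lemma~\ref{lemcoheir}.

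\medskip Now let $f:A\to B$ have $\theta$-saturated vertices. Take $u:A\to A^+$ from Lemma~\ref{lemreach}, and an amalgam $gu=vf$ in $\cl_{n-1}$. By (i), (ii) and transitivity, $N(vf)=N(gu)$ is independent. By Fact~\ref{factindep}(2), so is $N(f)$. We may therefore restrict to $\Sat_\theta(\cl_0)$.
\end{proof}

\begin{theo}\label{thmtower}
Let $\ck$ be admissible and without the order property. For all sufficiently large regular $\lambda$, $\Sat_\lambda(\ck)$ carries a symmetric tower of height $\omega$.
\end{theo}
\begin{proof}
The category $\ck$ itself is a symmetric tower of height $0$. Applying Propositions~\ref{propstep} and~\ref{propsym} alternately, we get for each $k<\omega$ a cofinal subcategory of $\ck$ with a symmetric tower of height $k$. By Lemma~\ref{lemcofinal}, it contains $\Sat_{\lambda_k}(\ck)$ for some $\lambda_k$. If $\lambda\geq\sup_k\lambda_k$ is regular, all these towers restrict to $\Sat_\lambda(\ck)$. The restrictions are compatible by Lemma~\ref{lemcanon}.
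\end{proof}

\section{Amalgamation over the boundary}\label{secboundary}

Uniqueness for independent squares in $\cl_{n-2}$ compares two $n$-cubes that share two faces. The comparison is free to move the other faces. Excellence in Shelah's sense asks that all proper lower faces stay fixed, and we now show that this can be achieved. Until Theorem~\ref{thmmain}, we work with a symmetric tower of height $\omega$. Note that $(\cl_{j+1})_{j<\omega}$ is again such a tower. Its independent $(n-1)$-cubes are the members of $\Gamma_n$, with direction $1$ absorbed into the vertices.

\begin{defin}\label{defboundary}
Write $\top=\{1,\dots,n\}$, where $n\geq2$. An \emph{$n$-boundary} is a diagram indexed by the proper subsets of $\top$. It is \emph{independent} if its $n$ lower faces are in $\Gamma_{n-1}$. A tower has:
\begin{enumerate}
\item \emph{$n$-existence} if every independent $n$-boundary extends to an independent $n$-cube;
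\item \emph{$n$-uniqueness} if, whenever independent $n$-cubes $M$ and $M'$ have the same boundary, $M_\top$ and $M'_\top$ can be amalgamated over that boundary.
\end{enumerate}
\end{defin}

Given a cube $M$ and a morphism $M_\top\to E$, let $M^E$ be the cube obtained by replacing $M_\top$ with $E$.

\begin{lemma}\label{lemtop}
If $M\in\Gamma_n$, then $M^E\in\Gamma_n$, and $M\to M^E$ is a morphism of $\cl_n$.
\end{lemma}
\begin{proof}
This is trivial for $n=0$. If $M=(M_0\to M_1)$, then by induction $M_1\to M_1^E$ is a morphism of $\cl_{n-1}$. So $M^E$ is a composite in $\cl_{n-1}$, and $M\to M^E$ is a square with an identity side.
\end{proof}

Recall that a morphism $A\to B$ of $k$-cubes is \emph{$\kappa$-pure} if, for all subdiagrams $a$ of $A$ and $b$ of $B$ with $\kappa$-small vertices such that $b$ contains $a$, there is a natural transformation $b\to A$ over $a$. No independence is required of $a$, $b$ or this transformation. Pure morphisms compose, and $f$ is pure whenever some $vf$ is.

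\begin{lemma}\label{lempure}
For each $k$ and each large $\kappa$, there is $\lambda$ such that every morphism of $\cl_k$ whose domain has $\lambda$-saturated vertices is $\kappa$-pure.
\end{lemma}
\begin{proof}
For $k=0$, take $\lambda=\kappa$. Suppose $\lambda_0$ works for $k-1$. Let $(\cl_j')_j$ be the restriction of the tower to $\Sat_{\lambda_0}(\cl_0)$, and choose a large $\lambda>\lambda_0+\kappa$.

Every $i$-extension in $\cl_k'$ is $\kappa$-pure. By symmetry we may write it as $(A_0\to A_1)\to(A_0\to B_1)$, where $A_1\to B_1$ is $\kappa$-pure by induction. Given $a$ and $b$, apply the purity of $A_1\to B_1$ to map $b_1$ into $A_1$ while fixing both $a_1$ and $b_0$. Together with the inclusion of $b_0$ in $A_0$, this is the required transformation.

Every morphism out of a $\lambda$-saturated object of $\cl_k'$ is $\kappa$-pure too, since $a$ and $b$ can be enlarged to $\lambda$-small pieces in $\cl_k'$.

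Now let $f:A\to B$, where $A$ has $\lambda$-saturated vertices. Take $u:A\to A^+$ from Lemma~\ref{lemreach} applied to $\cl_k'$, and an amalgam $gu=vf$ with $g$ in $\cl_k'$. Then $gu$ is $\kappa$-pure, and hence so is $f$.
\end{proof}

The last paragraph of the next proof is modeled on the Tarski--Vaught argument for stable systems in \cite[XII.2]{She90}.

\begin{propo}\label{propunique}
For each $n\geq2$ there is $\lambda$ such that $n$-uniqueness holds for boundaries whose vertices are $\lambda$-saturated.
\end{propo}
\begin{proof}
We use induction on $n$, for all towers at once. The case $n=2$ is uniqueness of independent squares. Let $n\geq3$, and fix a large strongly compact $\kappa$. Choose a large $\theta$ that works for $(n-1)$-uniqueness in the tower over $\cl_1$, and in Lemma~\ref{lempure} for $n-1$ and $\kappa$. Then choose a large $\lambda>\theta$.

By symmetry, we may view the two given cubes as morphisms $L\to U$ and $L\to U'$ of $\cl_{n-1}$, in direction $1$. From now on $s$ and $\top$ index the vertices of these $(n-1)$-cubes. The cubes $U$ and $U'$ agree except at $\top$. Fix $\kappa$-small pieces $c$ of $L_\top$ and $z_s$ of $U_s$, for $s\neq\top$, and put $z=(z_s)_s$. By shortness, it suffices to show that $(z,c)$ has the same type in $U_\top$ and $U'_\top$.

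First we shrink the lower face. The cubes with $\theta$-saturated vertices form a cofinal, and in particular accessible, subcategory of $\cl_{n-1}$ containing $L$. So there is a $\lambda$-small piece $\ell$ of $L$, with $\theta$-saturated vertices, such that $\ell_\top$ contains $c$. The composites $\ell\to U$ and $\ell\to U'$ are in $\Gamma_n$. As $(n-1)$-cubes in $\cl_1$, they have the same boundary. Its vertices $\ell_s\to U_s$ are $\theta$-saturated in $\cl_1$, by Lemma~\ref{lemarrowsat}. The induction hypothesis gives morphisms of $\cl_1$,
\[
e:(\ell_\top\to U_\top)\to E,\qquad e':(\ell_\top\to U'_\top)\to E,
\]
which agree on this boundary. We may assume that $E_0$ is $\theta$-saturated.

The morphisms $e_0$ and $e_0'$ need not agree on $c$, but this does not affect the type. Replace the last vertex of $\ell\to U$ with $E$, along $e$. By Lemma~\ref{lemtop} for the tower over $\cl_1$, we obtain an independent cube $\ell^{E_0}\to U^{E_1}$. It is $\kappa$-pure by Lemma~\ref{lempure}. Hence there are morphisms $z_s'$ from the domain of $z_s$ to $\ell_s$ such that
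\[
(e_1z,\,e_0c,\,e_0'c)\equiv(e_0z',\,e_0c,\,e_0'c).
\]
We have $e_0z'=e_0'z'$ and $e_1z=e_1'z$. Therefore
\[
(e_1z,e_0c)\equiv(e_0z',e_0c)\equiv(z',c)\equiv(e_0'z',e_0'c)\equiv(e_1'z,e_0'c).
\]
The first term has the type of $(z,c)$ in $U_\top$, and the last has the type of $(z,c)$ in $U'_\top$.
\end{proof}

\begin{lemma}\label{lemexist}
If the tower has $n$-uniqueness for all $n\geq2$, then it has $n$-existence for all $n\geq2$.
\end{lemma}
\begin{proof}
Write $\mathrm U(j,m)$ and $\mathrm E(j,m)$ for $m$-uniqueness and $m$-existence in the tower over $\cl_j$.

First, $\mathrm U(j,m)$ and $\mathrm U(j,m+1)$ imply $\mathrm U(j+1,m)$. Consider two independent $m$-cubes in $\cl_{j+1}$ with the same boundary and last vertices $D$ and $D'$. Their domains are independent $m$-cubes in $\cl_j$, so $D_0$ and $D_0'$ have an amalgam $E_0$ over the boundary of these. Extend to $D\to(E_0\to E_1)$ and $D'\to(E_0\to E_1')$. By Lemma~\ref{lemtop}, we now have two independent $(m+1)$-cubes in $\cl_j$ with the same boundary. Amalgamating $E_1$ and $E_1'$ over it gives the required amalgam of $D$ and $D'$. It follows that $\mathrm U(j,m)$ holds for all $j$ and $m$.

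Next, $\mathrm E(j,2)$ is existence of independent squares, and we show that $\mathrm E(j+1,m)$ implies $\mathrm E(j,m+1)$. An independent $(m+1)$-boundary in $\cl_j$ consists of an independent $m$-boundary in $\cl_{j+1}$, together with an independent completion $L$ of its domain. Complete the former to a cube $L'\to U$, with last vertex $D_0\to D_1$. By $\mathrm U(j,m)$, amalgamate $L_\top$ and $D_0$ over the boundary of $L$ into $E_0$. Extend to $(D_0\to D_1)\to(E_0\to E_1)$. By Lemma~\ref{lemtop}, both $L\to L^{E_0}$ and $L^{E_0}\to U^{E_1}$ are independent cubes. By symmetry so is their composite, and it has the given boundary.
\end{proof}

\begin{theo}\label{thmmain}
Assume there is a proper class of strongly compact cardinals. Let $\ck$ be an accessible category with amalgamation and chain bounds, all of whose morphisms are monomorphisms. The following are equivalent:
\begin{enumerate}
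\item $\ck$ does not have the order property.
\item Some cofinal subcategory of $\ck$ has a stable independence notion.
\item For all sufficiently large regular $\lambda$, $\Sat_\lambda(\ck)$ has an $n$-dimensional stable independence notion for every $n$. These notions are unique and symmetric, and they have $n$-existence and $n$-uniqueness for all $n\geq2$.
\end{enumerate}
\end{theo}
\begin{proof}
Clearly (3) implies (2), and (2) implies (1) by Lemmas~\ref{lemcofinal} and~\ref{lemcanon}.

Assume (1). By Theorem~\ref{thmtower}, some $\cl_0=\Sat_{\lambda_0}(\ck)$ carries a symmetric tower of height $\omega$. For each $n\geq2$, let $\lambda_n$ be a large cardinal given by Proposition~\ref{propunique} for this tower. If $\lambda$ is regular and above $\lambda_0$ and all the $\lambda_n$, then the objects of $\Sat_\lambda(\ck)$ are $\lambda_n$-saturated in $\cl_0$, by Lemma~\ref{lemcofinal}. So the restriction of the tower to $\Sat_\lambda(\ck)$ has $n$-uniqueness for all $n$. It has $n$-existence by Lemma~\ref{lemexist}, and it is the only tower over $\Sat_\lambda(\ck)$ by Lemma~\ref{lemcanon}.
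\end{proof}

\begin{remark}\label{remfinal}\
\begin{enumerate}
\item Abstract elementary classes have directed colimits, hence chain bounds. The theorem therefore applies to every abstract elementary class with a stable independence notion, superstable or not. This includes the categories of groups and modules treated in \cite[\S 3]{LRV20}. It applies equally to metric abstract elementary classes with a stable independence notion, and to $\mu$-abstract elementary classes that have one and have chain bounds.
\item One cannot expect $n$-uniqueness without passing to a subcategory. The algebraically closed subsets of models of a stable theory $T^{eq}$ have a stable independence notion, but $3$-uniqueness for independent systems of such sets can fail \cite{Hru12}.
\item The categories in our towers are accessible, so they have all sufficiently directed colimits. The definition of excellence in \cite{LRV20} asks for all directed colimits. For a stable, unsuperstable first-order theory, even the $\lambda$-saturated models are not closed under unions of chains when $\lambda$ is large. We do not know whether an abstract elementary class with an $\aleph_0$-continuous stable independence notion must have some other cofinal subcategory that is excellent in this stricter sense.
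\end{enumerate}
\end{remark}

\end{document}
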